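# Semi-supervised Hopfield model: exact pressure and the capacity gained from unlabeled data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner with a few labeled examples and many unlabeled ones must decide how much weight to give to each kind. For a Hopfield network whose couplings mix the supervised and unsupervised Hebbian kernels, Albanese, Ladiana and Lepre derived a replica symmetric (RS) pressure and found numerically that a mixture retrieves better than either kernel.

We remove the RS assumption and obtain the exact quenched pressure for every load, temperature, dataset and mixing. We then prove that, for a large labeled set, unlabeled examples strictly raise the equilibrium storage capacity, even if there is only one per class, and we bound the gain from below. In the large dataset limit an interior mixing therefore has a strictly larger zero-temperature capacity than both pure protocols. Finally, at small load and for an odd number of examples, an explicit mixing keeps the dynamics, at all times, near the best estimate of the archetype that a fully labeled dataset would allow.

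## 1 Introduction

Unlabeled data are plentiful, but adding them to a learning rule has a price. They carry information about the classes, and they also bring noise that labels would have averaged out. Associative memories are a setting in which the two effects can be compared exactly.

The statistical mechanics of the Hopfield network [2] goes back to Amit, Gutfreund and Sompolinsky (AGS) [3]. Networks that see only noisy examples of their archetypes were studied by Fontanari [4], and the unsupervised and supervised Hebbian protocols were developed in [5, 6]. Their dynamical side, for correlated patterns, is treated in [7, 8].

Albanese, Ladiana and Lepre [1] combined the two protocols with a weight $\lambda$. They computed the magnetization after one update, diagonalized the correlated noise, and derived an RS pressure with one condensed archetype. Their central conclusion, that an interior $\lambda$ enlarges the retrieval region, rests on the one-step analysis, on numerical solutions of the RS equations and on simulations.

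The theory of independent patterns has since advanced. A formula for Gaussian patterns was announced in [9]. For binary patterns the limit was shown to exist in [10] and was identified by Ali, Boursier, Chen, Ho, Issa and Mourrat [11]. Orthogonally invariant couplings were solved in [12]. These works do not cover correlated binary examples, and they do not compare learning rules. The comparison is a separate problem, because the capacity is set by the difference between two free energies, neither of which has a closed form.

We prove three results.

- Theorem 1 controls the dynamics at all times, at a mixing for which the accuracy is optimal as the load vanishes.
- Theorem 3 gives the exact pressure. It extends the reduction of [11] to correlated examples and combines it with [12].
- Theorem 5 and Corollary 6, the main results, show that mixing strictly raises the capacity of the exact model.

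The new ingredient of the last result is a bound on the response of the glass to noise in the retrieved pattern. It holds down to zero temperature, however replica symmetry is broken.

Our capacity is the equilibrium one, namely the largest load at which retrieval states dominate the Gibbs measure. The curves in [1] mark the larger load at which the metastable RS solution disappears. The two main external inputs are the preprints [11, 12], and we state what we take from each.

Section 2 defines the model. Section 3 treats the dynamics, Section 4 the pressure and Section 5 the mixing. Section 6 concludes, and the longer proofs are in the Appendices.

## 2 Generalities

There are $N$ neurons $\sigma_i=\pm1$ and $K$ archetypes with independent uniform entries $\xi_i^\mu=\pm1$. Each archetype generates $M=M_L+M_U$ examples $\eta_i^{\mu a}=\xi_i^\mu\chi_i^{\mu a}$, where the $\chi_i^{\mu a}=\pm1$ are independent with mean $r$. The first $M_L$ examples are labeled.

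The control parameters are:

- the load $\alpha=\lim K/N\in(0,\infty)$;
- the quality $r\in(0,1)$ and the sizes $M_L,M_U\ge1$;
- the mixing $\lambda\in[0,1]$;
- the inverse temperature $\beta\in(0,\infty]$.

We also use
$$\rho_{L,U}=\frac{1-r^2}{M_{L,U}\,r^2},\qquad b=\frac{\rho_L}{1+\rho_L},\qquad A=\sqrt{1-b},$$
and the normalizations $\Gamma_L=M_L^2r^2(1+\rho_L)$ and $\Gamma_U=M_Ur^2$.

Collect the data of class $\mu$ at site $i$ in a vector of dimension $d=M_U+1$:
$$X_i^\mu=\Big(\sqrt{\tfrac{\lambda}{\Gamma_L}}\sum_{a\le M_L}\eta_i^{\mu a},\ \sqrt{\tfrac{1-\lambda}{\Gamma_U}}\,\eta_i^{\mu,M_L+1},\dots,\sqrt{\tfrac{1-\lambda}{\Gamma_U}}\,\eta_i^{\mu M}\Big).$$
These vectors are i.i.d., bounded and symmetric. The order parameters are the Mattis magnetizations $m^\mu=N^{-1}\sum_i\xi_i^\mu\sigma_i$ and the example overlaps $n^\mu=N^{-1}\sum_iX_i^\mu\sigma_i$. The model of [1] is
$$J_{ij}=\frac1N\sum_\mu X_i^\mu\cdot X_j^\mu,\qquad -\mathcal H(\sigma)=\frac12\sum_{i,j}J_{ij}\sigma_i\sigma_j=\frac N2\sum_\mu|n^\mu|^2 .$$
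We set
$$\mathcal Z=2^{-N}\sum_\sigma e^{-\beta\mathcal H(\sigma)},\qquad F_N=\frac{\ln\mathcal Z}{\beta N},$$
so the quenched pressure is $\ln2+\beta\,\mathbb EF_N$. At $\beta=\infty$ we put $F_N=\max_\sigma(-\mathcal H)/N$. This differs from the value at finite $\beta$ by at most $\beta^{-1}\ln2$. Hence limits, and bounds uniform in $\beta$, extend to zero temperature.

Dropping site and class indices, let
$$V=\Gamma_L^{-1/2}\sum_{a\le M_L}\eta^a,\qquad U=(M_Ur)^{-1}\sum_{a>M_L}\eta^a .$$
Given $\xi$, these are independent, with means $A\xi$ and $\xi$ and variances $b$ and $\rho_U$.

Let $\nu_1\ge\dots\ge\nu_d$ be the eigenvalues of the covariance $\Sigma$ of $X$. They are the eigen-channels of [1]. There are $M_U-1$ copies of $(1-\lambda)\rho_U$. The other two, which include $\nu_1$, are the eigenvalues of the covariance of $(\sqrt\lambda\,V,\sqrt{1-\lambda}\,U)$, whose determinant is $\lambda(1-\lambda)(b+\rho_U)$.

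Throughout, $Z$ is a standard Gaussian variable, independent of the others unless a coupling is specified.

## 3 Stability analysis at all times

Consider the parallel dynamics $\sigma_i^{(t+1)}=\operatorname{sgn}\sum_{j\ne i}J_{ij}\sigma_j^{(t)}$, started at $\xi^1$. Let $\sigma_i^*=\operatorname{sgn}\sum_{a\le M}\eta_i^{1a}$ be the majority vote of all examples of the first class, and put $m_M=\mathbb E\operatorname{sgn}\sum_{a\le M}\chi^a$.

**Theorem 1.** *Let $M$ be odd and*
$$\lambda=\frac{1+(M_L-1)r^2}{1+(M-1)r^2}.$$
*There are $\alpha_1,C>0$, depending on $r,M_L,M_U$, such that for $\alpha\le\alpha_1$ the following holds with probability tending to one. For every $t\ge1$, the state $\sigma^{(t)}$ differs from $\sigma^*$ at no more than $C\alpha N$ sites, and $|m^1(\sigma^{(t)})-m_M|\le3C\alpha$.*

The proof is in Appendix A.

The majority vote is the sign of the posterior mean of $\xi_i^1$. Hence no configuration computed from the data has mean magnetization above $m_M$, even if every label is revealed.

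A pure protocol uses at most $M-1$ examples per class, so a configuration computed from its couplings achieves at most $m_{M-1}$. This is strictly less than $m_M$, because the last example breaks ties. Theorem 1 holds for every $r\in(0,1)$, so the minimal quality $r_{\min}=(M+1)^{-1/2}$ of [1] reflects only the accuracy demanded there.

## 4 Analytical results without the RS assumption

### 4.1 The Gaussian background

Let $J^G$ be the coupling obtained by replacing each $X_i^\mu$ with a centered Gaussian vector of covariance $\Sigma$. It is orthogonally invariant. Put
$$B(u)=\frac1u+\alpha\sum_k\frac{\nu_k}{1-\nu_ku},\qquad 0<u<1/\nu_1,$$
and let $\kappa$ be the minimizer of this convex function:
$$\alpha\sum_k\Big(\frac{\nu_k\kappa}{1-\nu_k\kappa}\Big)^2=1. \tag{1}$$

The spectral law of $J^G$ converges, and its extreme eigenvalues converge to the edges of the limit. Above the upper edge, the Stieltjes transform of the limit is the inverse of $B$ on $(0,\kappa)$, and it equals $\kappa$ at the edge [14]. The edge-extended $R$-transform is therefore
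$$R(t)=\min_{0<u\le t,\ u<1/\nu_1}B(u)-\frac1t . \tag{2}$$

**The result of [12].** Consider Ising couplings with Haar eigenvectors. Assume that the spectral law converges to a compactly supported law and that the extreme eigenvalues converge to its edges. Add external fields whose empirical law converges in the Wasserstein distance $W_1$. Then the pressure converges, and its limit depends only on the two limiting laws.

We apply this conditionally on the spectrum and the fields. Write $P(h)$ for the limit of $F_N$ when $-\mathcal H=\frac12\sigma^\top J^G\sigma+\sum_ih_i\sigma_i$, where the $h_i$ are i.i.d. copies of $h$, independent of $J^G$.

To display its value, let $p:(0,1)\to[0,1]$ be nondecreasing and put $D_p(u)=1-u-\int_0^1(p-u)_+$. Let $q\ge0$ be a nondecreasing step function, equal to $q_j$ on $(z_j,z_{j+1})$, where $0=z_0<\dots<z_l=1$. With $q_{-1}=0$, define
$$f_{l-1}=\ln\cosh,\qquad f_{j-1}(x)=z_j^{-1}\ln\mathbb E\,e^{z_jf_j(x+\sqrt{q_j-q_{j-1}}\,Z)},\qquad \ell_q=f_{-1}-\tfrac12q_{l-1}.$$
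The step $j=0$ is a plain expectation.

For a field with finitely many values, the limit is found in [12] by prescribing the mean spin $\mathsf m(h)$ at each value and then optimizing. In our notation,
$$\beta P(h)=\sup_{|\mathsf m|\le1}\inf_p\sup_q\Big\{\mathbb E\inf_x\big[\ell_q(x)+(\beta h-x)\mathsf m(h)\big]+\frac12\int_0^1pq+\frac\beta2\int_0^1R(\beta D_p)\Big\}. \tag{3}$$
At $h=0$ one takes $\mathsf m=0$, and the first term is $\ell_q(0)$. This case is the main theorem of [12]. Our proofs use (3) only at $h=0$; in a field they use only the convergence statement above.

The finite-volume free energy is convex in the fields and $N^{-1}$-Lipschitz in each of them. This gives three properties:

- $|P(h)-P(h')|\le\mathbb E|h-h'|$ for any coupling of $h$ and $h'$;
- $P$ is convex along linear combinations of coupled fields;
- $P$ is nondecreasing in the convex order $\preceq$, so replacing a field by a conditional mean cannot raise $P$.

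**Lemma 2.** *For all $h$, $t$ and $\beta$,*
$$0\le P(h+tZ)-P(h)\le\tfrac12\kappa t^2 .$$

*Proof.* The first inequality is Jensen's. For the second, fix $0<\theta<1/\kappa$ and an independent standard Gaussian vector $g$. The matrix $J^G+\theta gg^\top/N$ is orthogonally invariant. The perturbation is below the threshold for creating an outlier [15, Theorem 2.1], so the limiting law and extreme eigenvalues are those of $J^G$. The free energy in the field $h$ therefore still converges to $P(h)$. Now use
$$\frac{\theta}{2N}(g\cdot\sigma)^2\ge t\,g\cdot\sigma-\frac{Nt^2}{2\theta}$$
and let $\theta\uparrow1/\kappa$. ∎

Hiding a spike below the spectral threshold is a device used for other purposes in [16].

A centered variable bounded by $c$ is $\preceq c\,\epsilon\preceq c\sqrt{\pi/2}\,Z$, where $\epsilon$ is a uniform sign. Suppose that, conditionally on a $\sigma$-field determining $h$, the $e_j$ are independent and centered with $|e_j|\le c_j$. Lemma 2 then gives
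$$0\le P\Big(h+\sum_je_j\Big)-P(h)\le\frac{\pi\kappa}4\sum_jc_j^2 . \tag{4}$$

### 4.2 The quenched pressure

For $x=(x_1,\dots,x_k)\in(\mathbb R^d)^k$, let $h_x=\sum_\mu x_\mu\cdot X^\mu$, with independent copies $X^\mu$ of $X$. This field takes finitely many values.

**Theorem 3.** *For all values of the control parameters, $F_N$ converges in mean and in probability to*
$$F=\sup_{k\ge1}\ \max_{x\in(\mathbb R^d)^k}\Big\{P(h_x)-\frac{|x|^2}2\Big\}. \tag{5}$$

We call $\Delta=F-P(0)\ge0$ the *retrieval gap*. The next statement justifies the name.

**Proposition 4.**

*(i) For $\beta<\infty$, we have $\Delta>0$ if and only if, for some $\delta>0$, the Gibbs weight of $\{\max_\mu|n^\mu|\le\delta\}$ is exponentially small with probability tending to one. If $\beta=\infty$ and $\Delta>0$, then for some $\delta>0$ this set contains no ground state, with probability tending to one.*

*(ii) If $\Delta>0$, the spontaneous Mattis magnetization is positive. That is, there is $c>0$ such that, for every $\varepsilon>0$, adding $\varepsilon Nm^1$ to $-\mathcal H$ gives $\liminf\mathbb EF_N\ge F+c\varepsilon$.*

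Both statements are proved in Appendix B.

*Remark.* In (3) and (5), take $k=1$, equal components of $x_1$ on the unlabeled examples, and constant $p,q$ with $\beta(1-p)\le\kappa$. This gives the RS functional of [1], except that the quadratic term is
$$-\tfrac\beta2\big[\lambda(1+\rho_L)n_L^2+(1-\lambda)n_U^2\big].$$
The additional factor $1+\rho_U$ in [1] should be absent. As a check, for $\lambda=0$, $M_U=1$ and $\alpha\to0$, the model reduces to a Curie–Weiss magnet with critical temperature $r^{-2}$. With that factor the critical temperature would be $1$.

## 5 Optimal mixing parameter

Changing $\lambda$ changes the scale of the couplings. We therefore measure temperature in units of $\nu_1$, the temperature at which the zero-load paramagnet becomes linearly unstable. For $\tau\in[0,1]$ define
$$\alpha_c(\lambda,\tau)=\sup\{\alpha:\ \Delta>0\text{ at }\beta^{-1}=\tau\nu_1\},$$
with $\sup\emptyset=0$. At $\tau=0$ the choice of units plays no role.

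**Theorem 5.** *For every $\alpha_0>0$ there are $M_0,c>0$ with the following property. Suppose that $M_*:=M_L(1-r^2)^3\ge M_0$ and $M_U\ge1$. Then there is $\lambda\in(0,1)$ such that, for every $\tau$ with $\alpha_c(1,\tau)>\alpha_0$,*
$$\alpha_c(\lambda,\tau)\ \ge\ \alpha_c(1,\tau)+c\,\mathcal G,\qquad \mathcal G=\frac{b^2}{b+\rho_U/r^2}. \tag{6}$$

**Corollary 6.** *Fix $\bar\rho<\infty$ and assume $\rho_L\le\bar\rho$. There are $M_0,c,c'>0$, depending only on $\bar\rho$, such that (6) holds at $\tau=0$ whenever $M_*\ge M_0$. If moreover $M_U\ge M_0$ and $M_Ur^4\le c'$, then*
$$\alpha_c(\lambda,0)\ \ge\ \max\{\alpha_c(0,0),\alpha_c(1,0)\}+c\,\mathcal G .$$

The last statement covers the large dataset limit of [1], in which $M_L,M_U\to\infty$ at any fixed $\rho_L,\rho_U>0$. Indeed $M_Ur^4\to0$ in that limit.

At fixed $\rho_L$ and small $r$, the quantity $\mathcal G$ is of order $\min\{1,M_Ur^4\}$. Thus, with $M_Ur^4$ held at a small constant, the advantage over both protocols stays bounded away from zero.

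### Two estimates for the supervised network

Write $P_1$ for $P$ at $\lambda=1$, where $\nu_1=1$ and $\kappa=1/(1+\sqrt\alpha)$. The condensed fields are then
$$\sum_\mu y_\mu V^\mu=S+W,\qquad S=A\sum_\mu y_\mu\xi^\mu,\qquad \mathbb EW^2=b|y|^2 .$$
Here $S$ is the signal and $W$ is the noise of the labeled examples. In (5), a unit of noise variance costs $1/2$. If the noise were Gaussian, Lemma 2 would say that it returns at most $\kappa/2<1/2$.

Our first estimate extends this to the actual noise. The second shows that condensation cannot be arbitrarily weak. Both are proved in Appendix C.

**Lemma 7.** *There is a universal $C$ such that, for $M_*\ge16$, $|y|\le2$ and $0<s<1$,*
$$P_1(S+W)-P_1\big(S+(1-s)W\big)\le s\,b\,\big(\kappa|y|^2+CM_*^{-1/8}\big).$$

**Lemma 8.** *For every $\alpha_0>0$ there are $M_0,y_0>0$ with the following property. If $M_L\ge M_0$, $\alpha\ge\alpha_0$, $\beta\in[1,\infty]$ and*
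$$P_1(S+W)-\tfrac12|y|^2>P_1(0), \tag{7}$$
*then $\alpha\le5$ and $y_0\le|y|\le2$.*

### Proof of Theorem 5

Constants depend only on $\alpha_0$. Put $\beta=1/\tau$, and take any $\alpha\ge\alpha_0$ at which the supervised gap is positive. By Theorem 3, some $y$ satisfies (7), so Lemma 8 applies. We show that the mixed network has a positive gap at a suitable load $\alpha'\in[\alpha,\alpha+1]$.

*Choice of mixing.* For $s\in(0,1)$ define $\lambda$ by
$$\frac{1-\lambda}{\lambda}=\frac{s(1-sb)}{(1-s)(1+s\rho_U)}, \tag{8}$$
and let $Q=(1-s)V+sAU$. Then $\mathbb E[QV]=1-sb$ and $\mathbb E[QU]=A(1+s\rho_U)$.

Condition (8) says that $\lambda\,\mathbb E[QV]\,V+(1-\lambda)\,\mathbb E[QU]\,U$ is a multiple of $Q$. So $Q$ is proportional to a principal component of $X$. It is the top one, since its coefficients are positive. Reading off the eigenvalue,
$$\frac\lambda{\nu_1}=\frac{1-s}{1-sb}\le1,\qquad\frac{1-\lambda}{\nu_1}=\frac{s}{1+s\rho_U}\le s .$$

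Divide the couplings by $\nu_1$, so that the mixed network is also at inverse temperature $\beta$. Write $P'$, $F'$ and $\Delta'$ for its quantities at load $\alpha'$. Its top eigenvalue is $1$. Among the other eigenvalues $\nu'_k$, one is at most $s(b+\rho_U)$, by the determinant, and the rest are at most $s\rho_U$. Thus
$$\sum_{k\ge2}\nu_k'^2\le2s^2(b^2+M_U\rho_U^2). \tag{9}$$
We require $s(b+\rho_U)\le\frac12$.

*The glass.* For the supervised network, the minimum in (2) is attained at $u=\min\{t,\kappa\}<1$. Use the same $u$ for the mixed network and insert the result in (3) at $h=0$. This gives
$$P'(0)\le P_1(0)+\frac{\alpha'-\alpha}{2(1-\kappa)}+\frac{\alpha'}2\sum_{k\ge2}\big(\nu'_k+2\nu_k'^2\big). \tag{10}$$

*The retrieval state.* In the top channel, drop the additional classes, whose contribution to $-\mathcal H$ is nonnegative. Apply Jensen's inequality to the other Gaussian channels. For every $h$ this gives
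$$P'(h)\ge P_1(h)+\frac{\alpha'}2\sum_{k\ge2}\nu'_k .$$

In (5), choose each $x_\mu$ along the top eigenvector, so that $h_x=\sum_\mu y_\mu Q^\mu$. Then
$$|x|^2=|y|^2\,\mathbb EQ^2\le|y|^2\big(1-2sb+s^2(b+\rho_U)\big).$$
Averaging over the noise of the unlabeled examples replaces $h_x$ by $S+(1-s)W$, which cannot raise $P_1$. By Lemma 7 and (7),
$$F'\ge P_1(0)+\frac{\alpha'}2\sum_{k\ge2}\nu'_k+sb\big[(1-\kappa)|y|^2-CM_*^{-1/8}\big]-2s^2(b+\rho_U). \tag{11}$$

*The balance.* Subtract (10) from (11). The terms linear in the $\nu'_k$ cancel. By Lemma 8, the bracket in (11) is at least a constant $c_1>0$ once $M_0$ is large. Using (9) and the identity $\rho_U+M_U\rho_U^2=\rho_U/r^2$, we obtain
$$\Delta'\ge c_1sb-C_1s^2\Big(b+\frac{\rho_U}{r^2}\Big)-C_1(\alpha'-\alpha),$$
where we may take $C_1\ge c_1$. Choose
$$s=\frac{c_1}{2C_1}\,\frac{b}{b+\rho_U/r^2}.$$
This value meets the requirement $s(b+\rho_U)\le\frac12$ and depends on neither $\alpha$ nor $\tau$. It gives $\Delta'>0$ at $\alpha'=\alpha+c_1^2\mathcal G/(8C_1^2)$. Taking the supremum over $\alpha$ proves (6). ∎

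### Proof of Corollary 6

*The supervised capacity is bounded below.* At zero temperature $P_1(h)\ge\mathbb E|h|$, so (5) gives $F\ge\frac12(\mathbb E|V|)^2$. On the other hand, $P_1(0)\le\frac12(\sqrt{2/\pi}+\sqrt\alpha)^2$ by [11, Proposition 1.6].

By the coupling in Appendix C.1, $\mathbb E|V|-\mathbb E|A+\sqrt bZ|\to0$ uniformly as $M_*\to\infty$. Write $A=\sin\vartheta$ and $u=\tan\vartheta$, and let $\varphi$ be the Gaussian density. The function $\mathbb E|A+\sqrt bZ|$ equals $\sqrt{2/\pi}$ at $\vartheta=0$, and its derivative in $\vartheta$ is
$$2\cos\vartheta\,\Big(\int_0^u\varphi-u\varphi(u)\Big)>0 .$$
Since $A^2\ge1/(1+\bar\rho)$, we get $\alpha_c(1,0)>\alpha_0$ for some $\alpha_0(\bar\rho)>0$ and all large $M_*$. Theorem 5 therefore applies.

*The unsupervised capacity is small.* Write
$$x_\mu\cdot X=\sum_at_a\eta^a=r\xi\sum_at_a+\xi\sum_at_a(\chi^a-r).$$
Its variance is $r^2(\sum_at_a)^2+(1-r^2)\sum_at_a^2\le\nu_1|x_\mu|^2$. Apply (4) first to the variables $\chi^a-r$, which are bounded by $1+r$, and then to the archetypes:
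$$P(h_x)\le P(0)+\frac{\pi\kappa}4\,\frac{1+r}{1-r}\,\nu_1|x|^2 .$$
The gap vanishes when the coefficient of $|x|^2$ is at most $\frac12$.

At $\lambda=0$ we have $\nu_1=1+\rho_U$, and (1) gives $\alpha\kappa^2M_U\rho_U^2\le1$. Hence, for $r\le\frac12$,
$$\alpha_c(0,\tau)\le\frac{\pi^2}4\Big(\frac{1+r}{1-r}\Big)^2\frac{(1+1/\rho_U)^2}{M_U}\le C\Big(\frac1{M_U}+M_Ur^4\Big).$$
For large $M_0$ and small $c'$, the hypotheses force $r\le\frac12$ and make this bound smaller than $\alpha_0$. ∎

*Remark.* The pressure is convex in $\lambda$, as proved in [1]. This is compatible with an interior optimum, because retrieval is governed by $F-P(0)$, a difference of two convex functions.

## 6 Conclusions and outlooks

The pressure of the semi-supervised Hopfield model is given by (3) and (5), with no assumption on the overlaps or on the number of condensed classes. The advantage of mixing has a simple origin. A small unlabeled weight cleans the retrieved pattern at first order, while the noise channels that it opens favor the glass only at second order.

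Three questions remain open:

- We have not located the maximizing $\lambda$, and our constants are not explicit.
- For $M_Ur^4>c'$, our capacity bound compares the mixture only with the supervised protocol.
- The analogue of Theorem 5 for the end of the metastable retrieval branch is not proved here. Theorem 1 addresses dynamical stability only at small load.

## Appendix A. Proof of Theorem 1

We use bounds uniform over configurations, in the manner of [13]. At the stated $\lambda$,
$$\frac{\lambda M_L}{\Gamma_L}=\frac{1-\lambda}{\Gamma_U}=w:=\frac1{1+(M-1)r^2}.$$
Let $u$ be $\xi^1$ or $\sigma^*$. By the law of large numbers, the overlaps of $u$ with the $M$ examples of class 1 tend to a common value $\bar n\ge r$.

Suppose $\sigma$ differs from $u$ at $\delta N$ sites. The field generated by class 1 is then
$$w\bar n\sum_{a\le M}\eta_i^{1a}+O(\delta)+o(1).$$
Since $M$ is odd, the leading term has sign $\sigma_i^*$ and modulus at least $wr$.

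Let $Y$ be the $N\times(K-1)d$ data matrix of the other classes, and let $\alpha\le1$. It is independent of $u$, so $|Y^\top u|^2\le C\alpha N^2$ with probability tending to one.

The sub-Gaussian bound on operator norms and a union bound over row sets $I$ give, with probability tending to one,
$$\|Y_I\|^2\le C\big(K+|I|\ln(eN/|I|)\big)\quad\text{for all }I.$$
Apply this to the full set of rows and to the set where $\sigma\ne u$. Simultaneously for all $\sigma$,
$$|YY^\top\sigma/N|^2\le CN\big(\alpha+\delta^2\ln(e/\delta)\big).$$
Removing the diagonal changes each field by $O(\alpha)$. By Markov's inequality over sites, the update of $\sigma$ differs from $\sigma^*$ on a fraction at most $C_0(\alpha+\delta^2\ln(e/\delta))$.

The first step, with $u=\xi^1$ and $\delta=0$, lands within $C_0\alpha$ of $\sigma^*$. For small $\alpha$, the bound with $u=\sigma^*$ shows that the ball of radius $2C_0\alpha$ is invariant. Finally, $m^1(\sigma^*)\to m_M$. ∎

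## Appendix B. Computation of the pressure

### B.1 Proof of Theorem 3

The scheme is that of [11], applied to whole classes. Let $\beta<\infty$. By the Hubbard–Stratonovich identity,
$$\mathcal Z=2^{-N}\sum_\sigma\int e^{\beta N\sum_\mu x_\mu\cdot n^\mu(\sigma)}\,\pi(dx),$$
where $\pi$ is the centered Gaussian law on $\mathbb R^{Kd}$ with covariance $(\beta N)^{-1}\mathrm{Id}$. Write $\mathcal Z[\Omega]$ for the restriction to $x\in\Omega$.

In the joint Gibbs measure, $x$ given $\sigma$ is Gaussian with mean $n(\sigma)$ and the same covariance. Outside an event of exponentially small probability, the data matrix has norm at most $C\sqrt N$, and so $|n(\sigma)|\le C$. On the good event, $\mathcal Z[|x|^2\le L]\ge(1-e^{-N})\mathcal Z$ for a large constant $L$. The same holds when some classes are Gaussian. The exceptional event contributes $o(N)$ to all expected logarithms below.

For $\delta\le1$ and a set $I$ of classes, put
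$$\Omega_I=\{|x|^2\le L,\ |x_\mu|\le\delta\text{ for all }\mu\notin I\}.$$

*Step 1: finitely many classes condense.* If $k\ge L/\delta^2$, the sets $\Omega_I$ with $|I|=k$ cover the ball, and there are at most $K^k$ of them.

The variables $N^{-1}\ln\mathcal Z[\Omega_I]$ have a common law. Each is a convex, $\beta\sqrt{L/N}$-Lipschitz function of the independent bounded vectors $X_i^\mu$. By Talagrand's inequality [19], deviations of size $t$ have probability at most $Ce^{-cNt^2}$. A union bound gives, in mean and in probability,
$$F_N=(\beta N)^{-1}\,\mathbb E\ln\mathcal Z[\Omega_{\{1,\dots,k\}}]+o(1).$$

*Step 2: the other classes may be made Gaussian.* Let $k\ge0$ be arbitrary. Following [18], replace $X_i^\mu$ for $\mu>k$ by $\sqrt tX_i^\mu+\sqrt{1-t}\,G_i^\mu$, where $G_i^\mu$ is Gaussian with covariance $\Sigma$. For $f=\ln\mathcal Z[\Omega_{\{1,\dots,k\}}]$,
$$\frac{d}{dt}\mathbb Ef=\frac12\sum_{i,\ \mu>k}\mathbb E\Big[\Big(\frac{X_i^\mu}{\sqrt t}-\frac{G_i^\mu}{\sqrt{1-t}}\Big)\cdot\nabla_{i\mu}f\Big].$$
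Integration by parts turns the Gaussian term into $\mathbb E\operatorname{tr}(\Sigma\nabla_{i\mu}^2f)$. Taylor expansion in $X_i^\mu$ gives the same expression for the other term. The error is controlled by the third derivatives of $f$ as $X_i^\mu$ is scaled to zero.

These derivatives are third cumulants of $\beta\sigma_ix_\mu$. Since $|x_\mu|\le1$, the scaling changes the Gibbs density by a bounded factor. So the error is at most $C\,\mathbb E\langle|x_\mu|^3\rangle_t$, where $\langle\cdot\rangle_t$ is the interpolating Gibbs average. Summing over $i$ and $\mu>k$ bounds the derivative by $CNL\delta$.

*Step 3: Gaussian classes do not condense.* Let $\tilde{\mathcal Z}$ be the partition function at $t=0$. The law of the Gaussian classes is invariant under rotations of the class index, as observed in [9]. Hence, under the disorder-averaged Gibbs measure, each of the $d$ columns of $(x_\mu)_{\mu>k}$ is spherically symmetric.

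These columns have bounded norm with probability tending to one, so $\max_{\mu>k}|x_\mu|\to0$ in probability. Therefore $\tilde{\mathcal Z}[\Omega_{\{1,\dots,k\}}]/\tilde{\mathcal Z}\to1$ in probability.

*Step 4: Laplace's method.* Integrate out the $x_\mu$ with $\mu>k$ in $\tilde{\mathcal Z}$. At fixed $(x_1,\dots,x_k)$, what remains is the Gaussian model in i.i.d. fields distributed as $h_x$. Its free energy converges to $P(h_x)$ and is Lipschitz in $x$, uniformly in $N$. Thus
$$(\beta N)^{-1}\ln\tilde{\mathcal Z}\to F^{(k)}:=\max_x\{P(h_x)-|x|^2/2\}.$$
The operator norm bound gives uniform integrability.

The four steps show that $\limsup_N|\mathbb EF_N-F^{(k)}|\le C\delta$ whenever $k\ge L/\delta^2$. Since $F^{(k)}$ is nondecreasing, letting $k\to\infty$ and then $\delta\to0$ proves (5). ∎

### B.2 Proof of Proposition 4

(i) Steps 2–4 with $k=0$, together with concentration, give
$$(\beta N)^{-1}\ln\big(\mathcal Z[\Omega_\emptyset]/\mathcal Z\big)=-\Delta+O(\delta)+o(1).$$
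Let $\omega(\delta)$ be the Gibbs weight in the statement. The conditional Gaussian law of $x$ shows that, for $\delta'>\delta$ and with probability tending to one,
$$\tfrac12\omega(\delta/2)\le\mathcal Z[\Omega_\emptyset]/\mathcal Z\le\omega(\delta')+e^{-\beta N(\delta'-\delta)^2/2}.$$
If $\Delta>0$, the left inequality gives $\omega(\delta/2)\le e^{-\beta N\Delta/2}$ for small $\delta$. If $\Delta=0$, the right inequality with $\delta\to0$ gives $N^{-1}\ln\omega(\delta')\to0$.

For ground states, apply the first bound at a large finite $\beta$. A ground state has Gibbs weight at least $2^{-N}$, so it cannot lie in the set.

(ii) We first show that $F^{(k)}$ has a maximizer with nonnegative entries. Given $\xi=1$, write $x_\mu\cdot X=u-v$, where $u,v$ are independent nonnegative combinations of the $\chi^a$.

For smooth, even and convex $f$, the function $\psi(u,v)=f(u+v)-f(u-v)$ is odd in each variable, and $\partial_u\partial_v\psi\ge0$. Couple $u\ge u_0$ and $v\ge v_0$ with their symmetric versions at $r=0$. Then
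$$\mathbb E\psi(u,v)=\mathbb E\big[\psi(u,v)-\psi(u_0,v)-\psi(u,v_0)+\psi(u_0,v_0)\big]\ge0 .$$
Since the fields are symmetric, even test functions suffice. So taking absolute values of the entries of $x$ increases $h_x$ in the convex order.

Take such a maximizer, with $|x_1|$ the largest block and with $k$ so large that $F^{(k)}\ge P(0)+\Delta/2$. By (12) below with $p=1$, the field $h_x$ is within $C|x_1|$ in $W_1$ of a Gaussian of variance at most $\nu_1|x|^2$. Since $\kappa\nu_1<1$, Lemma 2 gives $|x_1|\ge c\Delta$.

In the size-$N$ Gaussian model with fields $h_x$, let $\bar m_N(\eta)$ be the mean spin at a site, given the examples $\eta\in\{\pm1\}^M$ of class 1 at that site. At $\beta=\infty$, use the uniform measure on ground states. The function $\bar m_N$ is odd and nondecreasing.

The vector $\mathbb E[X^1\bar m_N]$ is a subgradient in $x_1$ of the mean free energy. Its limit points are subgradients of $x_1\mapsto P(h_x)$, and at a maximizer the only subgradient is $x_1$. Hence $\bar m_N(1,\dots,1)\ge c\Delta$ for large $N$.

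In the monotone coupling with $r=0$, all $M$ signs turn from $-1$ to $+1$ with probability $(r/2)^M$. Therefore
$$\mathbb E[\xi^1\bar m_N]\ge2(r/2)^M\bar m_N(1,\dots,1).$$
By convexity, $P(h_x+\varepsilon\xi^1)\ge P(h_x)+c\varepsilon$, with $c>0$ independent of $k$. Steps 2–4 are unchanged by the added field, so $\liminf\mathbb EF_N\ge F^{(k)}+c\varepsilon$. Let $k\to\infty$. ∎

## Appendix C. Estimates for the supervised network

### C.1 Proof of Lemma 7

We use Bobkov's theorem [17]. If the $\zeta_j$ are independent and centered with total variance one, then for every $p\ge1$,
$$W_p\Big(\sum_j\zeta_j,\,Z\Big)^p\le C_p\sum_j\mathbb E|\zeta_j|^{p+2}. \tag{12}$$

We have $W=\sqrt b\sum_\mu y_\mu\xi^\mu\zeta^\mu$, where $\zeta^\mu$ is the standardized sum of the $M_L$ labeled variables $\chi^{\mu a}-r$. Put $\theta=M_*^{-1/4}\le\frac12$. By (12), we may couple $\zeta^\mu=Z^\mu+e^\mu$, independently over $\mu$ and of the archetypes, with
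$$\mathbb E(e^\mu)^4\le\frac{C}{M_L^2(1-r^2)^2}\le Cb\,\theta^4 .$$
The last step uses $b\ge(1-r^2)/M_L$.

Let $\bar e^\mu$ be the centered version of $e^\mu\mathbf 1_{|e^\mu|\le\theta}$. Then $|\bar e^\mu|\le2\theta$ and $\mathbb E(e^\mu-\bar e^\mu)^2\le Cb\theta^2$.

Let $G$ and $W'$ be the parts of $W$ built from the $Z^\mu$ and the $\bar e^\mu$. Then $\mathbb E|W-G-W'|\le Cb\theta$. Moreover $G$ is Gaussian with variance $b|y|^2$ and is independent of $S$.

Fix $u\in[1,2]$ and put $f(\cdot)=P_1(S+u\,\cdot)-P_1(S)$. Convexity gives
$$(1+\theta)f\Big(\frac G{1+\theta}\Big)-\theta f\Big(-\frac{W'}\theta\Big)\le f(G+W')\le(1-\theta)f\Big(\frac G{1-\theta}\Big)+\theta f\Big(\frac{W'}\theta\Big).$$
By (4), $0\le f(\pm W'/\theta)\le Cb$. By Lemma 2, $0\le f(G)\le Cb$ and $f(G/(1\pm\theta))=f(G)+O(b\theta)$. Hence
$$|P_1(S+uW)-P_1(S+uG)|\le Cb\theta .$$

Let $g(u)=P_1(S+uW)$ and $t=\sqrt\theta$. Another application of Lemma 2 gives
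$$g(1+t)-g(1)\le\kappa b|y|^2(t+t^2/2)+Cb\theta .$$
Since $g$ is convex, $g(1)-g(1-s)\le(s/t)\,[g(1+t)-g(1)]$. This is the claim. ∎

### C.2 Proof of Lemma 8

The Lipschitz bound $P_1(S+W)\le P_1(0)+|y|$ and (7) give $|y|\le2$.

Replace each $\chi^{\mu a}-r$ by $1+r$ times a uniform sign. This shows that $S+W\preceq h$, where $h$ is a linear combination of independent signs with variance
$$\varepsilon^2=|y|^2\Big(1+\frac{2r(1+r)}{1+(M_L-1)r^2}\Big)\le|y|^2\Big(1+\frac2{\sqrt{M_L-1}}\Big)\le2|y|^2,$$
where we take $M_0\ge5$. By (4) and (7) we have $\pi\kappa>1$, so $\alpha\le5$.

It remains to prove that, for $\varepsilon\le\alpha_0/4$,
$$P_1(h)\le P_1(\varepsilon Z)+C\varepsilon^{5/2}, \tag{13}$$
with $C$ depending only on $\alpha_0$. Indeed, (7), (13) and Lemma 2 give $|y|^2<\kappa\varepsilon^2+2C\varepsilon^{5/2}$. Since $\kappa\le1/(1+\sqrt{\alpha_0})$, this excludes small $|y|$ once $M_0$ is large. It suffices to prove (13) for finite $\beta\ge1$.

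*The formula.* We use [11, Theorem 1.3], which in our units states that
$$P_1(h)=\max_{v>0}\inf_\zeta\Big\{\mathbb E\,\Phi(0,h)+\frac\alpha\beta\mathcal E(\zeta)-I(v)\Big\} \tag{14}$$
for linear combinations $h$ of independent signs. Here $\zeta$ ranges over distribution functions of probability measures with compact support in $[0,1)$, and
$$\mathcal E(\zeta)=\frac12\int_0^1\Big(\frac1{\int_s^1\zeta}-\frac1{1-s}\Big)ds\ge0,\qquad I(v)=\frac v2-\frac\alpha{2\beta}\Big(1+\ln\frac{\beta v}\alpha\Big)\ge0 .$$
With $\gamma=\beta\zeta$, the function $\Phi$ solves
$$-\partial_s\Phi=\tfrac v2\big(\Phi_{xx}+\gamma(s)\Phi_x^2\big),\qquad\Phi(1,x)=\beta^{-1}\ln\cosh\beta x .$$
Since $|\Phi_x|\le1$, both sides of (14) are Lipschitz in $W_1$. So (14) also holds for Gaussian fields.

*The maximizing $v$ is not small.* Take $\zeta$ to be a point mass at $q$, with $\beta(1-q)=\min\{\beta,v^{-1/2}\}$. Then $\Phi(0,x)\le|x|+\frac32\sqrt v$ and $\mathcal E/\beta\le\frac12\sqrt v$. So the infimum in (14) is at most $\varepsilon+4\sqrt v$.

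Jensen's inequality gives $P_1(h)\ge\alpha/2$. Hence a maximizer for $h$ satisfies $v\ge v_0:=(\alpha_0/16)^2$. Fix this $v$.

*The relevant $\gamma$ is bounded near zero.* Let $\zeta$ be within $\delta\le1$ of optimal for this $v$ and the field $\varepsilon Z$. Its value is at most $P_1(\varepsilon Z)+\delta\le C$.

Comparison with linear terminal data gives $\Phi(0,x)\ge\frac v2\int_0^1\gamma-\ln2$. Also $I(v)\le v/2+C$. It follows that $v(\int_0^1\gamma-1)\le C$. Since $\gamma$ is nondecreasing, $\gamma\le\bar\gamma$ on $[0,\frac12]$, with $\bar\gamma$ depending only on $\alpha_0$.

*Smoothing.* Choose $t_0\le v_0/2$ with $\pi\bar\gamma\sqrt{t_0}\le\frac12$, and put $w(t,x)=\Phi_x((t_0-t)/v,x)$ for $0\le t\le t_0$. Then $|w|\le1$ and $w_t=\frac12w_{xx}+\gamma ww_x$. Duhamel's formula gives
$$\|w_x(t)\|_\infty\le t^{-1/2}+\bar\gamma\int_0^t(t-s)^{-1/2}\|w_x(s)\|_\infty\,ds .$$
The quantity $\Lambda=\sup_{t\le t_0}t^{1/2}\|w_x(t)\|_\infty$ is finite because $\beta<\infty$. It satisfies $\Lambda\le1+\Lambda/2$, so $\Lambda\le2$.

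The heat semigroup at time $t$ maps a function bounded by $1$ to a function whose derivative has $\frac12$-Hölder seminorm at most $Ct^{-3/4}$. A second use of Duhamel's formula bounds that seminorm of $\Phi_{xx}(0,\cdot)=w_x(t_0,\cdot)$ by
$$Ct_0^{-3/4}+C\bar\gamma\int_0^{t_0}(t_0-s)^{-3/4}s^{-1/2}\,ds\le C .$$

The fields $h$ and $\varepsilon Z$ have the same first two moments, and their fourth moments are at most $3\varepsilon^4$. Taylor's formula therefore gives
$$\mathbb E\Phi(0,h)\le\mathbb E\Phi(0,\varepsilon Z)+C\varepsilon^{5/2}.$$
Insert this $\zeta$ in (14) for the field $h$ and let $\delta\to0$. This proves (13). ∎
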